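\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\qed}{~~\hbox{\rule{4pt}{8pt}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\varepsilon}
\begin{document}
\title{Optimal lower bounds for the spectral gap\\ of primitive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how close the modulus of the second eigenvalue of a primitive $n\times n$ matrix can be to its Perron root $\lambda$, with no symmetry assumption. We first consider matrices whose non-zero entries are at least $\theta\lambda$. We show that the least normalized spectral gap is $(1-\theta)^3\theta^{2n-3}$ up to absolute constants, for $n\ge3$ and $\theta^n$ below an absolute constant. We also find the optimal exponent $2D$ in terms of the diameter $D$, and the optimal order for stochastic matrices. The best previous exponents, due to Coles and Pavlov \cite{CP}, were $12n$ and about $18D$. We then consider zero-one matrices, and prove that their least gap is asymptotic to $\exp(-4x\log^2x)$, where $x(1+\log x)=(n+1)/2$.

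\medskip\noindent
{\bf 2020 Mathematics Subject Classification:} 15B48, 15A42, 60J10, 05C50, 37B10.

\medskip\noindent
{\bf Keywords:} Primitive matrix, spectral gap, non-reversible Markov chain, twisted transition operator, measure of maximal entropy.
\end{abstract}

\section{Introduction}
Let $A=(A(u,v))_{u,v\in V}$ be a non-negative matrix, where $|V|=n\ge2$. Its oriented graph $X=(V,E)$ has an edge $(u,v)$, possibly a loop, whenever $A(u,v)>0$. Paths follow the orientation and may repeat vertices. A {\it cycle} is a closed path which does not repeat a vertex. We write $d(u,v)$ for the least length of a path from $u$ to $v$, and $D=\max_{u,v}d(u,v)$ for the diameter.

The matrix is {\it primitive} if $X$ is strongly connected and its cycle lengths have greatest common divisor $1$. In this case the Perron--Frobenius theorem provides a simple eigenvalue $\lambda>0$ with positive left and right eigenvectors $l$ and $r$, and the {\it spectral gap}
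$$
g=g(A):=1-\lambda^{-1}\max\{|z| : z\in{\rm Spec}(A),\ z\ne\lambda\}
$$
is positive. The formula
\begin{equation}\label{parry}
P(u,v):=\frac{A(u,v)\,r(v)}{\lambda\, r(u)}
\end{equation}
defines a random walk on $X$ with the same gap \cite{Parry}, and $1-g$ is its exponential rate of convergence to equilibrium. For a zero-one matrix, the stationary walk is the measure of maximal entropy of the associated shift of finite type.

How small the gap can be is the basic quantitative question behind the Perron--Frobenius theorem. Much is known for undirected graphs. Landau and Odlyzko \cite{LO} found the order of the least distance between the two largest eigenvalues of the simple random walk, and Aksoy, Chung, Tait and Tobin \cite{ACTT} found its asymptotics. For the adjacency matrix, Stani\'c \cite{St} conjectured that this distance is minimized by a double kite, which Liu, Tait and Wang \cite{LTW} recently proved for large $n$. At the other end of the spectrum, Nikiforov \cite{N} proved that the least eigenvalue of a connected non-bipartite graph satisfies
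\begin{equation}\label{nik}
\lambda+\lambda_{\min}>2n^{-1}\lambda^{-2D},
\end{equation}
and gave examples close to this bound. These results rest on the variational principle for symmetric matrices.

Less is known without symmetry. Let $a$ be the least non-zero entry of $A$. The classical argument passes to a positive power of $A$, and gives a bound of order $n^{-2}(a/\lambda)^{n^2}$. Coles and Pavlov \cite{CP} asked what general lower bounds can be given. Applying Fill's reversibilization \cite{Fill} to a suitable power of $P$, they proved
\begin{equation}\label{cp}
g>\frac1{4n^3}\Big(\frac a\lambda\Big)^{12n},\qquad
g>\frac1{8k^3}\Big(\frac a\lambda\Big)^{18k},
\end{equation}
where $k\in\{D,D+1\}$ is the least integer for which $A+\cdots+A^k$ is positive. For Markov chains with least non-zero transition probability $p$, they bounded the mixing time by $O(n^4p^{-12n}\log(1/p))$. Their examples show that the exponents must be linear in $n$ and $k$, but the optimal exponents were left undetermined.

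Our purpose is to settle this problem. We obtain the optimal form of both inequalities in (\ref{cp}) (Theorems \ref{T1} and \ref{T2}), the optimal gap for Markov chains (Corollary \ref{C}), and an asymptotic formula for the least gap of a zero-one matrix (Theorem \ref{T3}). The method is a quantitative version of Wielandt's argument \cite{W}, in which the phases of an eigenvector with eigenvalue of modulus $\lambda$ exhibit a period of $X$. We control these phases through harmonic extensions for a twisted transition operator, and use no reversibilization.

The results are stated in Section 2. Section 3 contains the two lemmas on phases. The lower bounds in terms of $n$ and of $D$ are proved in Sections 4 and 5, and Section 6 treats zero-one matrices. Section 7 gives the examples which prove all the matching upper bounds.

The letters $c$ and $C$ stand for positive absolute constants, whose values may differ from line to line. We make no attempt to optimize them.

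\section{Statement of the main results}
For $0<\theta<1$, we call $A$ {\it $\theta$-admissible} if it is primitive and all its non-zero entries are at least $\theta\lambda$. Every primitive matrix is $(a/\lambda)$-admissible. Admissibility forces $\theta^n\le1/2$; see (\ref{range}) below.

Our first result gives the least gap in terms of the size.

\begin{tm}\label{T1}
{\rm(1)} Every $\theta$-admissible $n\times n$ matrix satisfies
$$ g\ge c\,(1-\theta)^3\,\theta^{2n-3}. $$
{\rm(2)} There is an absolute constant $c_0>0$ such that, whenever $n\ge3$ and $\theta^n\le c_0$, some $\theta$-admissible $n\times n$ matrix satisfies
$$ g\le C\,(1-\theta)^3\,\theta^{2n-3}. $$
\end{tm}

The second result does not involve the size. Put $\kappa:=\max r/\min r$.

\begin{tm}\label{T2}
{\rm(1)} Every $\theta$-admissible matrix of diameter $D$ satisfies
$$ g\ge c\,(1-\theta)^3\,\theta^{D}\kappa^{-1}\ge c\,(1-\theta)^3\,\theta^{2D}. $$
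{\rm(2)} For each $D\ge1$ and arbitrarily small $\theta$, there is a $\theta$-admissible matrix of diameter $D$ with $g\le2(2\theta)^{2D}$. Hence the exponent $2D$ cannot be lowered for any $D$.
\end{tm}

In view of (\ref{range}), these theorems replace (\ref{cp}) by
\begin{equation}\label{new}
g\ge\frac c{n^3}\Big(\frac a\lambda\Big)^{2n-3},\qquad
g\ge\frac c{D^3}\Big(\frac a\lambda\Big)^{2D}.
\end{equation}
A non-bipartite simple graph has $\lambda\ge2$. For such connected graphs Theorem \ref{T2} gives $\lambda+\lambda_{\min}\ge c\lambda^{1-2D}$, so the factor $n^{-1}$ in (\ref{nik}) is not needed.

For a stochastic matrix, let $t_{\rm mix}$ be the least time at which the law of the chain is within total variation distance $1/4$ of equilibrium for every starting point.

\begin{co}\label{C}
A primitive stochastic $n\times n$ matrix whose non-zero entries are at least $p$ satisfies
$$ g\ge c\,p^{D}\ge c\,p^{n-1},\qquad t_{\rm mix}\le C\,(n\log n)\,p^{-D}. $$
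For all $n\ge2$ and $0<p\le1/2$, there is such a matrix with $g\le Cp^{n-1}$ and $t_{\rm mix}\ge c\,p^{-(n-1)}$.
\end{co}

Thus the least gap of a Markov chain is known up to a constant, and the largest mixing time up to a factor of order $n\log n$.

Finally, let $g_n$ be the minimum of $g(A)$ over all primitive $n\times n$ zero-one matrices. Here $\theta=1/\lambda$, and a large Perron root uses up vertices which could otherwise lengthen the paths. The next theorem resolves this competition up to a factor $1+o(1)$.

\begin{tm}\label{T3}
Let $x=x_n>1$ solve $x(1+\log x)=(n+1)/2$. Then
$$ g_n=(1+o(1))\exp\big(-4x\log^2x\big)\qquad(n\to\infty). $$
In particular, $g_n^{1/n}\sim\big((2e\log n)/n\big)^2$. The minimum is attained asymptotically by symmetric matrices.
\end{tm}

\section{Preliminaries}
In Sections 3--5, the matrix $A$ is $\theta$-admissible and $\delta:=1-\theta$.

\subsection{The associated random walk}
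Let $(w_t)_{t\ge0}$ be the Markov chain with transition matrix (\ref{parry}). For a path $\gamma$ of length $t$ from $u$ to $v$, the product $P(\gamma)$ of its transition probabilities satisfies
\begin{equation}\label{path}
P(\gamma)\ge\theta^t\,r(v)/r(u).
\end{equation}
Since $P(\gamma)\le1$, we get $\kappa\le\theta^{-D}$. By primitivity, some vertex has two outgoing edges. Each of them begins a cycle of length at most $D+1$, and the probabilities of these two cycles add up to at most $1$. Therefore
\begin{equation}\label{range}
\theta^{n}\le\theta^{D+1}\le\frac12,\qquad \delta\ge\frac1{2(D+1)}\ge\frac1{2n}.
\end{equation}
We shall often use the elementary inequality
\begin{equation}\label{elem}
(k+1)\,\theta^{k/b}\le\sum_{j\ge0}\theta^{j/b}\le\frac b\delta\qquad(k=0,1,2,\ldots,\ \ b\ge1).
\end{equation}

\subsection{Twisted harmonic extensions}
We may assume $g<1$. Choose an eigenvalue of $P$ of modulus $1-g$, and write it as $(1-g)\overline\omega$ with $|\omega|=1$. Let $\nu$ be a corresponding left eigenvector with $\sum_u|\nu(u)|=1$. Write $\nu=\mu\sigma$, where $\mu=|\nu|$ is a probability measure and $|\sigma|\equiv1$. The {\it phase} $\sigma$ is chosen arbitrarily where $\nu$ vanishes. Then
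\begin{equation}\label{basic}
\nu\,(\omega P)=(1-g)\nu,\qquad \mu P\ge(1-g)\mu,\qquad \sum_u\mu(u)\sigma(u)=0,
\end{equation}
where the last identity holds because $P1=1$. Expanding the square, we obtain
\begin{equation}\label{tstep}
\E_\mu\big|\sigma(w_t)-\omega^t\sigma(w_0)\big|^2=2-2(1-g)^t\le2tg.
\end{equation}
The factor $t$ disappears when the fixed time is replaced by a return time.

\begin{lm}\label{L1}
Let $\emptyset\ne H\subset V$ and $\tau:=\min\{t\ge1:w_t\in H\}$. Then
\begin{align}
\sum_{u\in H}\mu(u)\,\E_u\big|\sigma(w_\tau)-\omega^\tau\sigma(u)\big|^2&\le2g,\label{trace}\\
\sum_{u\in H}\mu(u)\,\Prob_u(w_\tau=v)&\le\mu(v)+g\qquad(v\in H).\label{flow}
\end{align}
\end{lm}
{\bf Proof.} Put $\tau_0:=\min\{t\ge0:w_t\in H\}$ and $h(u):=\E_u[\omega^{\tau_0}\overline{\sigma(w_{\tau_0})}]$. Then $|h|\le1$, $h=\overline\sigma$ on $H$, and $\omega Ph(u)=\E_u[\omega^\tau\overline{\sigma(w_\tau)}]$ for all $u$. In particular $\omega Ph=h$ outside $H$. By (\ref{basic}),
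$$
g\,\nu(h)=\nu(h-\omega Ph)=\sum_{u\in H}\mu(u)\,\E_u\big[1-\omega^\tau\sigma(u)\overline{\sigma(w_\tau)}\,\big].
$$
Taking real parts gives (\ref{trace}).

Next put $h(u):=\Prob_u(w_{\tau_0}=v)$. The measure $\mu P-(1-g)\mu$ is non-negative and has mass $g$, so $\mu(Ph-h)\le g$. Since $Ph=h$ outside $H$, this is (\ref{flow}). \qed

\subsection{Distribution of the phase}
Let $T$ be a positive integer, to be specified later. By Dirichlet's approximation theorem, there is a root of unity $\zeta$ of exact order $q\le T$ such that
\begin{equation}\label{dir}
|\omega^t-\zeta^t|\le\frac{2\pi t}{qT}\qquad(t=0,1,2,\ldots).
\end{equation}
Note that distinct powers of $\zeta$ are at distance at least $4/q$ from each other.

\begin{lm}\label{L2}
Let $y_1,\ldots,y_s$ lie on the unit circle and let $\rho_1,\ldots,\rho_s\ge0$. Let $B\subset V$, and suppose that each $u\in B$ satisfies $|\sigma(u)-y_i|\le\rho_i$ for some $i$. Then
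$$ \mu(B)\le\frac sq+\frac12\sum_{i=1}^s\rho_i+\frac{4s}T+3T^3g. $$
\end{lm}
{\bf Proof.} Let $0\le t<q$. By (\ref{basic}), $\mu(B)\le\Prob_\mu(w_t\in B)+Tg$. By (\ref{tstep}), the event $|\sigma(w_t)-\omega^t\sigma(w_0)|>1/T$ has probability at most $2T^3g$. Using (\ref{dir}), we get
$$
\mu(B)\le3T^3g+\sum_{i=1}^s\Prob_\mu\big(|\zeta^t\sigma(w_0)-y_i|\le\rho_i+8/T\big).
$$
The points of the unit circle within distance $\rho$ of $y_i$ form an arc of length at most $\pi\rho$. Such an arc contains at most $1+q\rho/2$ vertices of an inscribed regular $q$-gon. Averaging over $t$ proves the lemma. \qed

\section{Proof of the bound in terms of the size}
We prove Theorem \ref{T1} (1). Suppose that $g\le\e\delta^3\theta^{2n-3}$. We derive a contradiction when $\e$ is a sufficiently small absolute constant. By (\ref{elem}),
\begin{equation}\label{slack}
n^3g\,\theta^{-k}\le C\e\qquad\big(0\le k\le\min\{n,2n-3\}\big).
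\end{equation}
This range includes $k=n-1$. We take $T=100n$ in (\ref{dir}).

\subsection{The case $q=1$}
Here $|\omega^t-1|<0.07$ for $0\le t\le n$. Let $o$ maximize $\mu$, and let $u\ne o$. By (\ref{path}), the probabilities of a shortest path from $u$ to $o$ and of a shortest path from $o$ to $u$ have product at least $\theta^{2(n-1)}$. So one of the two paths has probability at least $\theta^{n-1}$, and its origin has mass at least $\mu(u)$. Applying (\ref{trace}) with $H=\{u,o\}$, we find
$$ |\sigma(u)-\sigma(o)|\le0.07+\Delta_u,\qquad\mbox{where}\quad \mu(u)\Delta_u^2\le2g\theta^{-(n-1)}. $$
By (\ref{basic}), the Cauchy--Schwarz inequality and (\ref{slack}),
$$
1=\Big|\sum_u\mu(u)\big(\sigma(o)-\sigma(u)\big)\Big|\le0.07+\big(2ng\theta^{-(n-1)}\big)^{1/2}\le0.07+C\e^{1/2}.
$$
This is false for small $\e$.

\subsection{The case $q\ge2$}
By primitivity, there is a cycle $Z$ whose length $\ell$ is not divisible by $q$. If $n=2$, then $X$ has a loop, which we take as $Z$. Thus $\ell\le\min\{n,2n-3\}$ in all cases. Let $L(u)$ be the least length not divisible by $q$ of a closed path at $u$. Clearly $L(u)\le\ell$ for $u\in Z$.

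\begin{lm}\label{L3}
For each integer $j\ge0$, at most $2j$ vertices $u\notin Z$ satisfy $L(u)>2n-1-2j$. At most one of them satisfies $L(u)=2n-1$.
\end{lm}
{\bf Proof.} Put $a_+(u):=n-\ell-d(u,Z)\ge0$ and $a_-(u):=n-\ell-d(Z,u)\ge0$. Go from $u$ to $Z$ by a shortest path, follow $Z$ for at most $\ell-1$ steps, and return by a shortest path from $Z$ to $u$. Either this closed path or the one with an additional turn around $Z$ has length not divisible by $q$. Hence
$$ L(u)\le2n-1-a_+(u)-a_-(u). $$
It remains to see that at most $j$ vertices outside $Z$ have $a_+(u)<j$, and likewise for $a_-$. This is trivial if $j>n-\ell$. Otherwise, if there is one such vertex, then each of the distances $1,\ldots,n-\ell-j$ to $Z$ is attained. Together with $Z$, this gives $n-j$ vertices with $a_+\ge j$. The same argument applies to $a_-$. \qed

\medskip
A closed path of length $L(u)$ at $u$ does not visit $u$ in between, by minimality. By (\ref{dir}) and $L(u)<2n$, we have $|\omega^{L(u)}-1|\ge3/q$. So (\ref{trace}) with $H=\{u\}$ gives
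\begin{equation}\label{mass}
\mu(u)\le g\,q^2\,\theta^{-L(u)}\qquad(u\in V).
\end{equation}
Since $q\le100n$, it follows from (\ref{slack}) that $\mu(Z)\le C\e$.

Put $s:=\max\{1,\lfloor q/3\rfloor\}$, so that $q\le5s$, and let
$$ B:=\{u\notin Z:L(u)>2n-1-2s\}. $$
We claim that $|B|\le2q/3$. For $q\ge3$ this is Lemma \ref{L3}. For $q=2$ the numbers $L(u)$ are odd, so $L=2n-1$ on $B$ and $|B|\le1$. Lemma \ref{L2}, with one disc of radius $0$ for each vertex of $B$, now yields
$$ \mu(B)\le\tfrac23+0.04+C\e. $$

List the vertices outside $Z$ in decreasing order of $L$. By Lemma \ref{L3}, those in positions $2j+1$ and $2j+2$ have $L\le2n-1-2j$. Hence (\ref{mass}) and (\ref{elem}) give
\begin{align*}
\mu\big(V\setminus(B\cup Z)\big)&\le2gq^2\sum_{j\ge0}\theta^{-(2n-1-2\max\{j,s\})}\\
&\le50\,\e\,\delta^3s^2\Big(s+\frac1\delta\Big)\theta^{2(s-1)}\le C\e.
\end{align*}
Adding the three estimates, we get $1\le\frac23+0.04+C\e$. This contradiction proves Theorem \ref{T1} (1). \qed

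\section{Proof of the bound in terms of the diameter}
\subsection{Proof of Theorem \ref{T2} (1)}
The number of vertices may be exponential in $D$, so we apply Lemma \ref{L1} to whole spheres. Suppose that $g\le\e\delta^3\theta^D/\kappa$, where $\e$ is a small absolute constant. Take $T=100(D+1)$ in (\ref{dir}). By (\ref{elem}), $T^3g\le C\e$.

\medskip\noindent
{\bf Step 1.} For $v\in V$ and $0\le k\le D$, put $S_k(v):=\{u:d(u,v)=D-k\}$. A shortest path from $u\in S_k(v)$ to $v$ has no interior vertex in $H=S_k(v)\cup\{v\}$, and its probability is at least $\theta^{D-k}/\kappa$. By (\ref{trace}),
$$
\sum_{u\in S_k(v)}\mu(u)\,\big|\sigma(v)-\omega^{D-k}\sigma(u)\big|^2\le2\rho_k^3,\qquad\rho_k:=\e^{1/3}\delta\,\theta^{k/3}.
$$
(For $k=D$ the left-hand side vanishes.) Call $u\in S_k(v)$ {\it regular for $v$} if $|\sigma(v)-\omega^{D-k}\sigma(u)|\le\rho_k$. By Chebyshev's inequality, the vertices which are not regular for $v$ have mass at most $2\sum_k\rho_k\le6\e^{1/3}$.

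For an integer $s\ge0$, let $R(v,s)$ be the set of regular vertices in $\bigcup_{k\ge s}S_k(v)$. The phases of the other regular vertices lie in $\min\{s,D+1\}$ discs of radii $\rho_0,\rho_1,\ldots$. By Lemma \ref{L2}, their mass is at most $s/q+0.04+C\e^{1/3}$. For small $\e$ we conclude that
\begin{equation}\label{R}
\mu(R(v,s))\ge0.95-s/q.
\end{equation}

\noindent
{\bf Step 2.} Take $s=\lfloor q/3\rfloor$. By (\ref{elem}), $\rho_s\le3\e^{1/3}/(s+1)\le9\e^{1/3}/q$. Together with (\ref{dir}), this gives
$$
\big|\sigma(v)-\zeta^{d(u,v)}\sigma(u)\big|\le\rho_s+\frac{2\pi}{100q}\le\frac{0.1}q\qquad(u\in R(v,s)).
$$
Fix $o\in V$. By (\ref{R}), the sets $R(v,s)$ and $R(o,s)$ have mass greater than $1/2$, so they intersect. Hence there is a map $\chi:V\to\mathbb Z/q\mathbb Z$ with
\begin{equation}\label{quant}
\big|\sigma(v)-\zeta^{\chi(v)}\sigma(o)\big|\le0.2/q\qquad(v\in V).
\end{equation}
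Since $\sum_v\mu(v)\sigma(v)=0$, this excludes $q=1$.

\medskip\noindent
{\bf Step 3.} Let $(v,v')\in E$ and $\Delta:=|\sigma(v')-\omega\sigma(v)|\le2$. Apply (\ref{flow}) with $H=S_k(v)\cup\{v\}$ and multiply by $P(v,v')\le1$. By (\ref{path}), applied to shortest paths to $v$ followed by the edge $(v,v')$, we obtain
$$ \mu(S_k(v))\,\theta^{D-k+1}\kappa^{-1}\le\mu(v)P(v,v')+g\qquad(0\le k<D). $$
For $k=D$ this follows directly from (\ref{path}). Moreover $\mu(v)P(v,v')\Delta^2\le2g$ by (\ref{tstep}). Therefore
$$ \mu(S_k(v))\,\Delta^2\le6\e\delta^3\theta^{k-1}. $$
Now take $s=\lfloor q/2\rfloor\ge1$ and sum over $k\ge s$. By (\ref{R}) and (\ref{elem}),
$$ 0.45\,\Delta^2\le6\e\delta^2\theta^{s-1}\le24\e/s^2\le216\e/q^2. $$
Thus $\Delta\le0.1/q$ for small $\e$. By (\ref{quant}) and (\ref{dir}), we get $|\zeta^{\chi(v')}-\zeta^{\chi(v)+1}|<4/q$, that is, $\chi(v')=\chi(v)+1$.

This holds for every edge, so every cycle has length divisible by $q\ge2$. This contradicts primitivity and proves the first inequality. The second follows from $\kappa\le\theta^{-D}$. \qed

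\subsection{Proof of Corollary \ref{C}}
We have $\lambda=\kappa=1$. Some row has two non-zero entries, so $p\le1/2$. Theorem \ref{T2} (1) with $\theta=p$ gives $g\ge cp^D$.

Bounds on the mixing time in terms of $n$ and $g$ go back to Jerison \cite{J}, and the following simple one suffices. Put $s:=\lceil g^{-1}\log(8n)\rceil$. The matrix $P^s$ acts as an $\ell^1$-contraction on the $(n-1)$-dimensional space of row vectors with sum zero, and its eigenvalues there have modulus at most $1/(8n)$. By the Cayley--Hamilton theorem, the norm of $P^{s(n-1)}$ on this space is at most $(1+\frac1{8n})^{n-1}-1<\frac14$. Hence $t_{\rm mix}\le(n-1)s$.

Conversely, testing against a right eigenvector gives $(1-g)^{t_{\rm mix}}\le1/2$, so $t_{\rm mix}\ge1/(2g)$. The example in Subsection \ref{ex-stoch} completes the proof. \qed

\section{Asymptotics of the least gap of a zero-one matrix}
In this section we prove Theorem \ref{T3}. The function
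$$ \psi(y):=(2n+2-4y)\log y\qquad(y>0) $$
is concave. It attains its maximum at $x=x_n\sim n/(2\log n)$, and
$$ \psi(x)=4x\log^2x=2n\log\frac n{2e\log n}+o(n). $$
The symmetric matrices of Subsection \ref{ex-01} show that $g_n\le(1+o(1))e^{-\psi(x)}$.

Let $A$ be a minimizer. Then $g\le n^{-(2-o(1))n}$, so (\ref{new}) gives $n^{1-o(1)}\le\lambda\le n$. Put $\beta_0:=(2\lambda)^{-1/2}\lambda^{2\lambda-n}$. Since $e^{-\psi(x)}\le e^{-\psi(\lambda)}=2\beta_0^2/\lambda$, we know that
\begin{equation}\label{apriori}
g\le(2+o(1))\beta_0^2/\lambda,
\end{equation}
and it suffices to prove $g\ge(2-o(1))\beta_0^2/\lambda$.

All estimates below are for large $n$ and are uniform in the vertices. We write $y\approx y'$ if $y-y'=O(n^{-K})$ for every fixed $K$. In particular $g\lambda^n\approx0$.

\medskip\noindent
{\bf Step 1.} We first find an approximate period. Normalize $\max l=\max r=1$, so that $\langle l,r\rangle\le n$. The invariant probability measure of $P$ is $m=lr/\langle l,r\rangle$. For an edge $(u,v)$ we have $l(v)\ge l(u)/\lambda$ and $r(u)\ge r(v)/\lambda$.

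Take $f$ with $Pf=(1-g)\omega f$, $|\omega|=1$ and $\sum m|f|^2=1$. Then $\sum mf=0$, and expanding the square gives
\begin{equation}\label{energy}
\sum_{(u,v)\in E}\frac{l(u)r(v)}{\lambda\langle l,r\rangle}\,|f(v)-\omega f(u)|^2=2g.
\end{equation}
On a path of length $t\le n$ from $u$ to $v$, every edge has weight at least $l(u)\lambda^{-t}r(v)/\langle l,r\rangle$ in this sum. Hence
\begin{equation}\label{crude}
|f(v)-\omega^tf(u)|^2\le2n^2g\lambda^n\,\frac{\langle l,r\rangle}{l(u)r(v)}.
\end{equation}
Choose $o$ with $r(o)=1$. Since $l(u)/\langle l,r\rangle\ge m(u)$, it follows that
\begin{equation}\label{L2close}
\sum_um(u)\,\big|f(o)-\omega^{d(u,o)}f(u)\big|^2\approx0.
\end{equation}
In particular $|f(o)|\approx1$, and $|f(u)|\approx1$ at a vertex with $m(u)\ge1/n$. Applying (\ref{crude}) to a cycle through that vertex, we get $\omega^t\approx1$ for some $1\le t\le n$. So $\omega\approx\zeta$ for a unique root of unity $\zeta$ of order $q\le n$. By (\ref{L2close}) and $\sum mf=0$, we have $q\ge2$.

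Put $\chi(u):=-d(u,o)\in\mathbb Z/q\mathbb Z$ and $U:=\{u:l(u)\ge n^{-5}\}$. By (\ref{crude}),
\begin{equation}\label{onU}
f(u)\approx\zeta^{\chi(u)}f(o)\qquad\mbox{whenever } l(u)\ge n^{-6}.
\end{equation}
If $(u,v)\in E$ and $u\in U$, then (\ref{onU}) applies to both ends. Also $f(v)\approx\omega f(u)$ by (\ref{energy}) and $r(v)\ge\lambda^{1-n}$. Consequently
\begin{equation}\label{step}
\chi(v)=\chi(u)+1\qquad((u,v)\in E,\ u\in U).
\end{equation}

\noindent
{\bf Step 2.} We next bound the Perron vector from below. Estimates of its decay along a shortest path are familiar for undirected graphs (cf.\ \cite{CG}). Here we also use the fact that (\ref{step}) forces many vertices to carry a large value of $l$. We write $\|\cdot\|$ for the Euclidean norm.

\begin{lm}\label{L4}
For every $v\in V$ there is $u\in U$ with $l(u)\lambda^{-d(u,v)}\ge\beta\|l\|$, where $\beta=(1-o(1))\beta_0$ if $q=2$, and $\beta=n\beta_0$ if $q\ge3$.
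\end{lm}
{\bf Proof.} Choose $u_0$ with $l(u_0)=1$.

Let $q\ge3$. The number $\lambda^3$ is the sum of $l(u_3)$ over all paths $u_3\to u_2\to u_1\to u_0$. If such a path is not contained in $U$, then $l(u_3)\le\lambda^2n^{-5}\le n^{-3}$, so these paths contribute at most $1$. For the other paths, (\ref{step}) puts $u_1,u_2,u_3$ in three prescribed disjoint subsets of $U$. Hence $\lambda^3-1\le(|U|/3)^3$, and $|U|\ge3\lambda-1$. Every $v$ is reached from some $u\in U$ in at most $n-|U|$ steps, so
$$ l(u)\lambda^{-d(u,v)}/\|l\|\ge n^{-6}\lambda^{3\lambda-1-n}\ge n\beta_0. $$

Now let $q=2$. Let $V_0$ be the level set of $\chi$ containing $u_0$, and let $V_1$ be its complement. By (\ref{step}), the eigenvalue equation at $u_0$ gives $\lambda\le\sum_{V_1}l+n^{-4}$. Thus $M:=\max_{V_1}l$ lies in $[1/n,1]$. The equation at a vertex attaining $M$ gives $\lambda M\le\sum_{V_0}l+n^{-4}$. Define $y:=l$ on $V_0$ and $y:=l/M$ on $V_1$, and put $Y:=\sum_Vy$. Then
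\begin{equation}\label{Y}
l\le y\le\min\{1,l/M\},\qquad\|l\|^2\le Y,\qquad Y\ge\lambda(M+M^{-1})-2n^{-3}.
\end{equation}

Take a shortest path from $u_0$ to $v$, and let $v_k$ be its vertex $k$ steps before $v$. Let $u=v_t$ be the last vertex of the path which lies in $U$, and define $h\in\mathbb R$ by $l(u)\lambda^{-t}=M\lambda^{-h}$. Then
$$ y(v_k)\le n^{-4}\quad(k<t),\qquad y(v_k)\le\lambda^{k-h}\quad(k\ge t). $$
Since $y(u_0)=1$, the path has length at least $h$. We claim that $h\le n-Y+4/\lambda$. This is clear if $h<0$. Otherwise put $b:=h-\lfloor h\rfloor$. By convexity $\lambda^{-b}\le1-b+1/\lambda$, and so
$$
n-Y\ge\sum_{k=0}^{\lfloor h\rfloor}\big(1-y(v_k)\big)\ge\lfloor h\rfloor+1-\lambda^{-b}-\frac1{\lambda-1}-n^{-3}\ge h-\frac4\lambda.
$$
The claim and (\ref{Y}) imply
$$
\frac{l(u)\lambda^{-t}}{\|l\|}\ge(1-o(1))\,\beta_0\cdot M\lambda^{Y-2\lambda}\Big(\frac Y{2\lambda}\Big)^{-1/2}.
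$$
Put $\xi:=Y-2\lambda+2n^{-3}$. By (\ref{Y}), $\xi\ge\lambda(M+M^{-1}-2)\ge\lambda\log^2M$. Hence $-\log M\le\sqrt{\xi/\lambda}\le\xi+1/(4\lambda)$, and
$$
M\lambda^{Y-2\lambda}\Big(\frac Y{2\lambda}\Big)^{-1/2}\ge(1-o(1))\exp\Big(\xi\log\lambda-\xi-\frac{1+\xi}{4\lambda}\Big)\ge1-o(1).
$$
This proves the lemma. \qed

\medskip\noindent
{\bf Step 3.} Lemma \ref{L4} implies $l\ge\beta\|l\|$ everywhere. The transpose of $A$ is a minimizer with the same spectrum, so Steps 1 and 2 apply to it with the same $\omega$ and $q$. Thus $r\ge\beta\|r\|$ as well. Since $\langle l,r\rangle\le\|l\|\|r\|$, every edge has weight at least $\beta^2/\lambda$ in (\ref{energy}).

Let $v\in V$, take $u$ from Lemma \ref{L4}, and follow a shortest path from $u$ to $v$. At the vertex $k\ge1$ steps before $v$ we have $l\ge\beta\lambda^k\|l\|$, so the edge leaving it has weight at least $\beta^2\lambda^{k-1}$. By (\ref{energy}) and (\ref{apriori}),
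$$
\big|f(v)-\omega^{d(u,v)}f(u)\big|\le\frac{\sqrt{2g}}\beta\sum_{k\ge1}\lambda^{-(k-1)/2}\le\frac{C\beta_0}{\beta\sqrt\lambda}=o(1/q).
$$
By (\ref{onU}), there is a map $\chi':V\to\mathbb Z/q\mathbb Z$ with $f(v)=\zeta^{\chi'(v)}f(o)+o(1/q)$ for all $v$.

Since $A$ is primitive and $q\ge2$, some edge $(v,v')$ has $\chi'(v')\ne\chi'(v)+1$. For this edge $|f(v')-\omega f(v)|\ge(4-o(1))/q$. Keeping only this term in (\ref{energy}), we obtain
$$ g\ge(8-o(1))\frac{\beta^2}{q^2\lambda}\ge(2-o(1))\frac{\beta_0^2}\lambda, $$
both for $q=2$ and for $3\le q\le n$. This proves Theorem \ref{T3}. \qed

\section{Examples of matrices with small gap}
In each example the graph is periodic apart from one edge which the random walk rarely uses. The arguments do not depend on Sections 4--6.

\subsection{Three cycles}
We prove Theorem \ref{T1} (2). Put $\delta:=1-\theta$ and $q:=\lceil1/\delta\rceil\ge2$, so that $\theta^q\le1/e$. Let $\ell_1$ be the largest multiple of $q$ not exceeding $n$. Let $\ell_2$ be the largest integer not exceeding $n-q$ with $\ell_2\equiv1\pmod q$. Put $b_i:=\theta^{\ell_i}$ and $\eta:=b_1b_2$.

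If $\theta\le1/2$, then $q=2$ and $\ell_1+\ell_2=2n-3$. If $\theta>1/2$, then $\theta^q\ge1/16$, the ratio $n/q$ is large for small $c_0$, and $\ell_1+\ell_2\ge2n-3q$. In both cases $\ell_1,\ell_2\ge n/4$, so that $b_i\le c_0^{1/8}e^{-n/(8q)}$. Hence
\begin{equation}\label{small}
\eta\le C\theta^{2n-3},\qquad (n/q)^2\,b_i\le Cc_0^{1/8}\quad(i=1,2).
\end{equation}

On $V=\{1,\ldots,n\}$, give the entry $\theta$ to the edges $(k,k+1)$ for $k<n$, and to $(\ell_1,1)$ and $(\ell_2,1)$. Give the entry $\alpha\theta^{1-q}$ to the edge $(n,n-q+1)$, where $\alpha:=1-b_1/(1-b_2)$. All other entries are zero. Since $\alpha\ge1/2\ge\theta^q$, the non-zero entries are at least $\theta$.

As $\ell_2\le n-q<\ell_1$, the graph is strongly connected and has exactly three cycles. Their lengths are $q$, $\ell_2$ and $\ell_1$, and only the first two are disjoint. Thus $A$ is primitive and
$$ \det(I-zA)=(1-\alpha z^q)(1-b_2z^{\ell_2})-b_1z^{\ell_1}. $$
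The least positive zero is $z=1$. Hence $\lambda=1$ and $A$ is $\theta$-admissible.

We look for a zero near $\zeta:=e^{2\pi i/q}$. As in the perturbation of the leading eigenvalue of a twisted transition operator (cf.\ \cite[Section 6.1]{IKK}), the twist changes the argument to first order but the modulus only to second order. For $z=\zeta e^y$ with $|y|\le1/n$, the equation reads
$$ \Phi(y):=\alpha e^{qy}+\sum_{k\ge0}b_1b_2^k\,\zeta^ke^{(\ell_1+k\ell_2)y}=1. $$
We have $\Phi(0)-1=\sum_kb_1b_2^k(\zeta^k-1)$, and so
$$ |\Phi(0)-1|\le C\eta/q,\qquad|{\rm Re}\,\Phi(0)-1|\le C\eta/q^2. $$
Put $\bar\ell:=\alpha q+\sum_kb_1b_2^k(\ell_1+k\ell_2)\ge q$. Then $|\Phi'(0)-\bar\ell|\le Cn\eta/q$, and $|\Phi''(y)|\le C(q^2+n^2b_1)\le Cq^2$ for $|y|\le1/n$.

Let $y_0:=(1-\Phi(0))/\bar\ell$. On the circle $|y-y_0|=\eta/q^3$ we have $|y|\le C\eta/q^2\le1/n$ and
$$
\big|\Phi(y)-1-\bar\ell(y-y_0)\big|\le C\,\frac{n\eta}q\cdot\frac\eta{q^2}<\frac\eta{q^2}\le\bar\ell\,|y-y_0|,
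$$
provided that $c_0$ is small; here we used (\ref{small}). By Rouch\'e's theorem, $\Phi(y)=1$ has a solution inside this circle. It satisfies $|{\rm Re}\,y|\le C\eta/q^3$, and $\zeta^{-1}e^{-y}\ne1$ is an eigenvalue of $A$. Therefore $g\le C\eta/q^3\le C\delta^3\theta^{2n-3}$. \qed

\subsection{An odd cycle with one heavy edge}
We prove Theorem \ref{T2} (2). On an undirected cycle of length $2D+1$, give the weight $1$ to one edge and a weight $0<a\le1$ to all the others. The resulting symmetric matrix is $\theta$-admissible with $\theta=a/\lambda\le a$. Let $r$ be its unit Perron vector. Iterating the eigenvalue equation shows that $r\le(2\theta)^k$ at distance at least $k$ from the heavy edge.

Attach signs to $r$ which alternate along every edge, except for one edge whose ends are at distances $D-1$ and $D$ from the heavy edge. The Rayleigh quotient of this vector is at most $-\lambda+4a(2\theta)^{2D-1}$. Hence $g\le2(2\theta)^{2D}$. \qed

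\subsection{A stochastic matrix}\label{ex-stoch}
Let $V=\{1,\ldots,n\}$ and $0<p\le1/2$. The state $1$ always moves to $2$. With probability $1-p$, a state $k\ge2$ moves to the element of $\{1,2\}$ of parity opposite to $k$. With probability $p$, it moves to $k+1$ if $k<n$, and to the element of $\{1,2\}$ of its own parity if $k=n$. This chain is primitive.

Every cycle passes through $2$. So $\det(I-zP)=1-F(z)$, where $F$ is the generating function of the first return time to $2$. Exactly one cycle has odd length, and its probability is $\eta:=p^{n-1}$. Thus $F(-1)=1-2\eta<1$. If $n\eta\le1/3$, then
$$ F(-1-2\eta)\ge(1-\eta)(1+2\eta)^2-\eta(1+2\eta)^n\ge1+\eta-4\eta^2\ge1. $$
Hence $F=1$ somewhere in $[-1-2\eta,-1)$, and $g\le2\eta$. If $n\eta>1/3$, then $n\le4$ and $g\le1\le12\eta$. In both cases $g\le12p^{n-1}$. \qed

\subsection{A complete bipartite graph with a looped tail}\label{ex-01}
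This is a variant of an example of Nikiforov \cite{N}, with a loop in place of a triangle. Put $k:=\lfloor x_n\rfloor$ and $t:=n-2k$. To a vertex $v_0$ of the undirected graph $K_{k,k}$, attach a path $v_0,v_1,\ldots,v_t$. Let $A$ be the adjacency matrix with the additional entry $A(v_t,v_t)=1$. Then $\lambda\ge k$. Let $r$ be the unit Perron vector.

The $k+1$ neighbours of $v_0$ span no edge, so they have mass at most $1/2$ under the invariant measure $r^2$. The eigenvalue equation at $v_0$ and the Cauchy--Schwarz inequality give $r(v_0)^2\le(k+1)/(2k^2)$.

The ratios $s_j:=r(v_j)/r(v_{j-1})$ satisfy $s_t=1/(\lambda-1)$ and $s_j=1/(\lambda-s_{j+1})$ for $j<t$. Hence $s_j\le1/(k-1)$ for all $j$, and $s_j\le(k-\frac1{k-1})^{-1}$ for $j<t$. As $t/k^2\to0$, we get
$$ r(v_t)^2\le(1+o(1))\,(2k)^{-1}k^{-2t}. $$
Multiplying $r$ by the signs of the bipartition gives a unit vector with Rayleigh quotient $-\lambda+2r(v_t)^2$. Therefore
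$$ g\le2r(v_t)^2/\lambda\le(1+o(1))\,k^{-2t-2}=(1+o(1))\,e^{-\psi(k)}. $$
Finally, $\psi'(x_n)=0$ and $\psi''=O(n^{-1}\log^2n)$ on $[k,x_n]$. So $\psi(k)=\psi(x_n)+o(1)$, which gives the upper bound in Theorem \ref{T3}. \qed

\end{document}
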